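\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}{Assumption}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Hi}{\mathcal H}
\newcommand{\trip}{|\kern-.1em|\kern-.1em|}

\begin{document}

\title{A Short Proof of the Adiabatic Theorem\\ for Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the adiabatic theorem of Elgart and Hagedorn for
nearly spectral projections. Both of its error bounds follow, in sharper
form, from one Duhamel estimate for a parallel transported vector with a
first order correction.
\end{abstract}

\section{Introduction}

Our purpose is to simplify the proof of the adiabatic theorem of Elgart and
Hagedorn \cite[Theorem 1.1]{EH}. That theorem treats slowly varying
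Hamiltonians for which only approximate eigenvectors are available, as
happens near a resonance. We recover both of its estimates, for unbounded
Hamiltonians and projections of any rank, and we use none of the results of
\cite{EH} to do so.

For an isolated eigenvalue, Kato \cite{K50} showed that the Schr\"odinger
evolution stays close to parallel transport in the eigenspaces. Avron and
Elgart \cite{AE} removed the gap condition by solving a commutator equation
approximately, and Teufel \cite{T} simplified their solution. Abou Salem and
Fr\"ohlich \cite{ASF} proved adiabatic theorems for resonances. The argument
of \cite{EH}, which is the only earlier proof of that theorem known to us,
follows the scheme of \cite{AE}. It constructs a second propagator that
nearly intertwines the projections, solves two approximate commutator
equations with the Helffer--Sj\"ostrand formula, and compares the two
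propagators by an integration by parts.

We need no second propagator, no commutator equation, and no almost analytic
extension. We transport one vector $v$, add a correction $i\eps w$, and
insert the sum into the Schr\"odinger equation. At energy zero, it then
suffices to solve $Hw\approx\dot v$. This requires only a smooth function of
$H$ that equals $1/x$ away from the origin. Such a function is also smooth at
infinity, so it is a Fourier series in the Cayley transform of $H$, and it
can be differentiated term by term.

These devices are known individually. When there is a gap, $v+i\eps w$ is the
start of the usual adiabatic expansion; see \cite{HJ}, and especially the
remainder formula in \cite{AFGG}, which is the closest model for our basic
estimate. Smoothly truncated inverses are used in quasi-adiabatic
continuation (see \cite{BDF}) and in \cite{EH} itself. Our second choice of
$w$ is adapted from the operator called $X_2$ there. Passing to the Cayley
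transform is standard in the theory of operator Lipschitz functions
\cite{AP}. Our contribution is to show that together they give the whole
theorem in a few lines.

Section 1.1 contains the hypotheses and our estimates. In Section 1.2 we
deduce the theorem in the form given in \cite{EH}. The proofs are in
Section 2, and the Appendix records two standard facts about time-dependent
operators.

\subsection{The Adiabatic Theorem for Nearly Spectral Projections}

On a Hilbert space $\Hi$, consider
\begin{equation}\label{eq:schr}
i\,\eps\,\dot\psi_\eps(s)\ =\ H(s)\,\psi_\eps(s),\qquad
\psi_\eps(0)\ =\ \psi_0,\qquad 0\le s\le 1,
\end{equation}
where $\eps>0$ and the operators $H(s)$ are self-adjoint on one domain $\D$.
Let $E(s)$ be real, and let $P(s)$ be a continuously differentiable family of
orthogonal projections with ranges in $\D$. Derivatives of operators may be
taken in the strong sense. We often omit the argument $s$. The following
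definition and assumptions come from \cite{EH}.

\medskip\noindent
{\bf Definition}\quad
The family $P$ is {\it nearly spectral} if $\|(H-E)P\|\le\delta/2$ on
$[0,1]$. It is {\it smoothly nearly spectral} if this inequality holds at
$s=0$ and
\[
\Big\|\,\frac{d}{ds}\,\big\{(H-E)\,P\big\}\,\Big\|\ \le\ \delta/2
\qquad\mbox{on }[0,1].
\]

\begin{assump}\label{A1}
The family $P$ is nearly spectral or smoothly nearly spectral.
\end{assump}

In either case, $\|(H-E)P\|\le\delta$ on $[0,1]$.

\begin{assump}\label{A2}
For some $a\in(0,1)$ and some $g_a\in C^4(\mathbb R)$ that equals $1$ for
$|x|<a/2$ and $0$ for $|x|>a$,
\[
\|\,g_a(H-E)\,\dot P\,P\,\|\ \le\ \delta'\qquad\mbox{on }[0,1].
\]
\end{assump}

\begin{assump}\label{A3}
The family $H$ is twice differentiable on $\D$, and
\[
\|\,\dot H\,(H-i)^{-1}\,\|\ \le\ M,\qquad
\|\,\ddot H\,(H-i)^{-1}\,\|\ \le\ M\qquad\mbox{on }[0,1].
\]
The function $E$ has two bounded derivatives.
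\end{assump}

\noindent
{\bf Remark}\quad
The regularity of $E$ is implicit in \cite{EH}. The proof there begins by
replacing $H$ with $H-E$, and then applies the two bounds of
Assumption \ref{A3} to the new operator. We use it for the same purpose.

\medskip
We write $C$ for constants that depend only on $M$ and on bounds for $E$,
$\dot E$, and $\ddot E$. We also set
\[
p_1\ =\ \sup_s\,\|\dot P(s)\|,\qquad p_2\ =\ \sup_s\,\|\ddot P(s)\|,
\]
with $p_2=\infty$ if $P$ is not twice differentiable.

\begin{thm}\label{thm:main}
Under Assumptions \ref{A1}--\ref{A3}, equation \eqref{eq:schr} has a unitary
propagator. Let $\psi_0$ be a unit vector in ${\rm Range}\,P(0)$, and define
$v$ by
\begin{equation}\label{eq:transport}
\dot v(s)\ =\ \dot P(s)\,v(s),\qquad v(0)\ =\ \psi_0.
\end{equation}
Then $v(s)\in{\rm Range}\,P(s)$, and the error
\[
d_\eps(s)\ =\
\Big\|\,\psi_\eps(s)\,-\,e^{-\frac i\eps\int_0^sE(r)\,dr}\,v(s)\,\Big\|
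\]
obeys the following bounds on $[0,1]$. If $P$ is nearly spectral,
\begin{equation}\label{eq:first}
d_\eps(s)\ \le\ \delta'\,+\,\frac\delta\eps\,+\,
C\,\eps\,\Big(\frac{p_2}{a}+\frac{p_1}{a^2}\Big).
\end{equation}
If $P$ is smoothly nearly spectral,
\begin{equation}\label{eq:second}
d_\eps(s)\ \le\ \delta'\,+\,\frac\delta\eps\,+\,\frac{C\,\delta}{a}\,+\,
C\,\eps\,\Big(\frac1{a^3}+\frac{p_1}{a^2}\Big).
\end{equation}
\end{thm}

\noindent
{\bf Remarks}
\begin{enumerate}
\item[{\bf 1.}] The theorem identifies the vector in ${\rm Range}\,P(s)$ that
the solution follows, including its phase.
\item[{\bf 2.}] The bounds do not depend on the shape of $g_a$. We use only
that $g_a=1$ on $(-a/2,\,a/2)$.
\end{enumerate}

\subsection{The Estimates of Elgart and Hagedorn}

The bounds in \cite{EH} are written in terms of the norms
\[
\trip g\trip_m\ =\ c_m\,\sum_{k=0}^m\,
\int\,(1+x^2)^{(k-m+1)/2}\ |g^{(k)}(x)|\ dx,
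\]
where $c_m>0$ depends only on $m$, and the quantities
\begin{align*}
K_a\ &=\ 2\,\trip g_a\trip_3\,(p_1^2+p_1)\,+\,
C\,\big(\trip g_a\trip_3\,p_2+\trip g_a\trip_4\,p_1\big),\\
\tilde K_a\ &=\ \trip g_a\trip_5\,+\,\trip g_a\trip_4\,p_1\,+\,(1+p_1)/a^2.
\end{align*}

\begin{cor}[Theorem 1.1 of \cite{EH}]\label{cor:EH}
In the setting of Theorem \ref{thm:main}, the distance from $\psi_\eps(s)$ to
${\rm Range}\,P(s)$ is at most
\[
2\,\delta'\,+\,2\,\|\dot P(s)\|\,\trip g_a\trip_3\,\delta\,+\,
K_a\,\eps\,+\,\delta/\eps
\]
if $P$ is nearly spectral, and at most
\[
2\,\delta'\,+\,2\,\|\dot P(s)\|\,\trip g_a\trip_3\,\delta\,+\,
C\,\delta/a^2\,+\,C\,\tilde K_a\,\eps\,+\,\delta/\eps
\]
if $P$ is smoothly nearly spectral.
\end{cor}

\begin{proof}
The distance is at most $d_\eps(s)$. Since $g_a(0)=1$ and $g_a$ vanishes to
fourth order at $x=a$, Taylor's formula gives
$1\le a^{k-1}\int|g_a^{(k)}|$ for $k=3,\,4$. Hence
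\[
a^{-2}\ \le\ C\,\trip g_a\trip_3,\qquad
a^{-3}\ \le\ C\,\trip g_a\trip_4,\qquad
a^{-3}\ \le\ C\,\trip g_a\trip_5.
\]
Since $a<1$, the right sides of \eqref{eq:first} and \eqref{eq:second} are
bounded by the two stated expressions.
\end{proof}

\noindent
{\bf Remarks}
\begin{enumerate}
\item[{\bf 1.}] The term $2\|\dot P(s)\|\,\trip g_a\trip_3\,\delta$ is not
needed in either bound.
\item[{\bf 2.}] For shape resonances, \cite[Section 1.2]{EH} provides
projections with $a=\Delta/2$, $p_1\le C/\Delta$, and $p_2\le C/\Delta^2$,
where $\Delta$ is a spectral gap of the confined problem. We do not revisit
that construction. For those projections, \eqref{eq:first} improves the term
$\eps\,\Delta^{-4}$ of \cite{EH} to $\eps\,\Delta^{-3}$. This is the order
familiar for an isolated eigenvalue \cite{JRS}.
\end{enumerate}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

The unitary propagator $U(s)$ exists by Kato's theorem, which we state in the
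Appendix. Replacing $H$ by $H-E$ removes the phase from $d_\eps$. It also
preserves Assumption \ref{A3}, with a new $M$, because
$\|(H-i)(H-E-i)^{-1}\|\le1+|E|$. So we take $E=0$.

\medskip\noindent
{\bf Parallel transport.}\quad
The linear equation \eqref{eq:transport} has a bounded, strongly continuous
coefficient, and hence a unique solution. Differentiating $P^2=P$ gives
$P\dot PP=0$. Thus $q=v-Pv$ satisfies $\dot q=-P\dot Pq$ and $q(0)=0$, so
$q=0$. It follows that
\[
v\ =\ P\,v,\qquad \dot v\ =\ \dot P\,P\,v,\qquad P\,\dot v\ =\ 0.
\]
In particular $\dot v\perp v$, and therefore $\|v\|=1$, $\|\dot v\|\le p_1$,
and $\|Hv\|\le\delta$.

\medskip\noindent
{\bf The basic estimate.}\quad
Let $w:[0,1]\to\Hi$ be any differentiable function with values in $\D$. By
\eqref{eq:adjoint},
\[
\frac{d}{ds}\ U^*\,(v+i\eps w)\ =\
U^*\,\Big(\,\frac i\eps\,Hv\,+\,(\dot v-Hw)\,+\,i\eps\,\dot w\,\Big).
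\]
Since $d_\eps(s)=\|U(s)^*v(s)-v(0)\|$, the mean value inequality yields
\begin{equation}\label{eq:basic}
d_\eps(s)\ \le\ \frac\delta\eps\,+\,\sup\|\dot v-Hw\|\,+\,
\eps\,\big(\,2\sup\|w\|+\sup\|\dot w\|\,\big).
\end{equation}

It remains to choose $w$. Fix, once and for all, a smooth function
$\chi:\mathbb R\to[0,1]$ that equals $1$ near $0$ and vanishes for
$|x|\ge1/2$. For $k=1,\,2$, put
\[
f_k(x)\ =\ \frac{1-\chi(x)}{x^k},\qquad F_k\ =\ a^{-k}\,f_k(H/a).
\]
These operators map $\Hi$ into $\D$, and
\[
H\,F_1\ =\ I-\chi(H/a),\qquad H\,F_2\ =\ F_1.
\]
Because $\chi(x/a)=\chi(x/a)\,g_a(x)$ and $\dot v=\dot PPv$,
Assumption \ref{A2} gives
\begin{equation}\label{eq:leak}
\|\,\chi(H/a)\,\dot v\,\|\ \le\ \delta'.
\end{equation}
We need one lemma, whose proof is in Section 2.2.

\begin{lem}\label{lem:F}
For $k=1,\,2$, the family $F_k$ is differentiable, with
$\|F_k\|\le C\,a^{-k}$ and $\|\dot F_k\|\le C\,a^{-k-1}$.
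\end{lem}

\noindent
{\bf The nearly spectral case.}\quad
We may assume $p_2<\infty$. Differentiating $P^2=P$ twice gives
$2\dot P^2=\ddot P-\ddot PP-P\ddot P$, so $\ddot v=(\ddot P+\dot P^2)\,v$ has
norm at most $3p_2$. Choose
\[
w\ =\ F_1\,\dot v.
\]
Then $\dot v-Hw=\chi(H/a)\,\dot v$, and Lemma \ref{lem:F} gives
\[
\|w\|\ \le\ C\,p_1/a,\qquad \|\dot w\|\ \le\ C\,(p_1/a^2+p_2/a).
\]
Now \eqref{eq:basic} and \eqref{eq:leak} prove \eqref{eq:first}.

\medskip\noindent
{\bf The smoothly nearly spectral case.}\quad
Since $d_\eps\le2$, we may assume $\delta\le1$. The vector $Hv=(HP)\,v$ is
differentiable. As $P\dot v=0$, its derivative is
$\big(\frac d{ds}(HP)\big)\,v$. Consequently $v=(H-i)^{-1}(Hv-iv)$ is
differentiable in the graph norm of $\D$ (see the Appendix), and
\begin{equation}\label{eq:dHv}
\|\,H\dot v+\dot Hv\,\|\ \le\ \delta/2.
\end{equation}
From $\|(H-i)v\|\le2$ and Assumption \ref{A3}, we have
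$\|\dot Hv\|+\|\ddot Hv\|\le C$. Then \eqref{eq:dHv} gives
$\|(H-i)\dot v\|\le C+p_1$, and hence $\|\dot H\dot v\|\le C\,(1+p_1)$.
Choose
\[
w\ =\ -\,F_2\,\dot H\,v.
\]
Then
\[
\dot v-Hw\ =\ \dot v+F_1\,\dot Hv\ =\
\chi(H/a)\,\dot v\,+\,F_1\,(H\dot v+\dot Hv),
\]
which has norm at most $\delta'+C\delta/a$ by \eqref{eq:leak},
\eqref{eq:dHv}, and Lemma \ref{lem:F}. The lemma also gives
$\|w\|\le C/a^2$ and
\[
\|\dot w\|\ =\ \|\,\dot F_2\,\dot Hv+F_2\,(\ddot Hv+\dot H\dot v)\,\|
\ \le\ C\,(1/a^3+p_1/a^2).
\]
Now \eqref{eq:basic} proves \eqref{eq:second}. \qed

\subsection{Proof of Lemma \ref{lem:F}}

The map $x\mapsto z=(x-i)/(x+i)$ identifies $\mathbb R\cup\{\infty\}$ with
the unit circle, and $1/x=-i\,(1-z)/(1+z)$ is smooth near $z=1$. Since
$f_k(x)=x^{-k}$ for large $|x|$, the function $f_k$ is smooth on the whole
circle. Its Fourier coefficients $c_{k,n}$ therefore satisfy
$\sum_n(1+|n|)\,|c_{k,n}|<\infty$. By the spectral theorem,
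\[
F_k\ =\ a^{-k}\,\sum_{n\in\mathbb Z}\,c_{k,n}\,V^n,\qquad\mbox{where}\qquad
V^{\pm1}\ =\ I\,\mp\,2ia\,(H\pm ia)^{-1}
\]
are unitary. This bounds $\|F_k\|$. Next,
\[
\frac{d}{ds}\,V^{\pm1}\ =\ \pm\,2ia\,(H\pm ia)^{-1}\,\dot H\,(H\pm ia)^{-1}.
\]
For real $x$ we have $|x\pm ia|\ge a$ and $|x-i|/|x\pm ia|\le1/a$. So
Assumption \ref{A3} bounds this derivative by $2M/a$, and the product rule
gives $\|\frac d{ds}V^n\|\le2M|n|/a$. The differentiated series converges
uniformly, and
\[
\|\dot F_k\|\ \le\ 2M\,a^{-k-1}\,\sum_n\,|n|\,|c_{k,n}|. \qed
\]

\section{Appendix}

We record the two standard facts used above.

\medskip\noindent
{\bf The propagator.}\quad
We use Kato's existence theorem \cite{K53} in the following form; see
\cite{SG} for this formulation of the hypothesis. {\it Suppose the operators
$H(s)$ are self-adjoint on a common domain $\D$, and $s\mapsto H(s)u$ is
continuously differentiable for each $u\in\D$. Then there is a unique
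strongly continuous unitary family $U(s)$ with $U(0)=I$, $U(s)\D=\D$, and
$i\eps\,\frac d{ds}U(s)u=H(s)U(s)u$ for $u\in\D$.}

Assumption \ref{A3} implies this hypothesis. From the identity
\[
U(r)^*-U(s)^*\ =\ -\,U(r)^*\,\big(U(r)-U(s)\big)\,U(s)^*,
\]
we see that every differentiable $\phi:[0,1]\to\Hi$ with values in $\D$
satisfies
\begin{equation}\label{eq:adjoint}
\frac{d}{ds}\ U^*\phi\ =\ U^*\,\Big(\dot\phi+\frac i\eps\,H\phi\Big).
\end{equation}

\medskip\noindent
{\bf The resolvent.}\quad
Give $\D$ the graph norm of $H(0)$. By the closed graph theorem and
Assumption \ref{A3}, $H(s)$ and $\dot H(s)$ are bounded from $\D$ to $\Hi$.
A strongly differentiable family of bounded operators is norm continuous, by
the uniform boundedness principle, so the product rule applies to such
families. For non-real $\zeta$, the operator $H(s)-\zeta$ is an isomorphism
from $\D$ to $\Hi$. Its inverse $R(s):\Hi\to\D$ is therefore norm continuous.
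The identity $R(r)-R(s)=-R(r)\,(H(r)-H(s))\,R(s)$ then shows that $R$ is
strongly differentiable as a family of operators from $\Hi$ to $\D$, with
$\dot R=-R\,\dot H\,R$.

\end{document}
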